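\documentclass{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Smooth paths of incompressible Euler solutions:\\ a short proof of path-connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anjolras proved that any two weak solutions of the incompressible Euler equation in $C^0_tL^2_x$ are joined by a path of weak solutions of H\"older class $C^{1/2}$. We give a short, self-contained proof, which produces a $C^\infty$ path. The path is a series $\sum_j f_j(s)w_j(t,x)$, in which the coefficients $f_j$ are explicit and the corrections $w_j$ are built from concentrated shear flows.
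\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\ge2$. We consider the incompressible Euler equation on $\R\times\R^n$:
\begin{equation}\label{euler}
\left\{\begin{array}{l}
\partial_tu+\nabla\cdot(u\otimes u)+\nabla p=0,\\
\nabla\cdot u=0.
\end{array}\right.
\end{equation}
We write $C^0_tL^q_x=C(\R,L^q(\R^n))$, with the topology of locally uniform convergence in time, and $\|\cdot\|_q$ for the norm of $L^q(\R^n)$. A field $u\in C^0_tL^2_x$ is a weak solution if \eqref{euler} holds in the sense of distributions for some distribution $p$.

This article gives a simple proof of the following theorem.

\begin{Theo}[Anjolras \cite{Anjolras}]\label{thm-holder}
Any two weak solutions $u_0,u_1\in C^0_tL^2_x$ are joined by a path $\gamma:[0,1]\to C^0_tL^2_x$ of weak solutions, with $\gamma(0)=u_0$ and $\gamma(1)=u_1$, such that for each $T>0$ there is $C_T>0$ with
\[
\|\gamma(s)-\gamma(s')\|_{L^\infty([-T,T],L^2(\R^n))}\le C_T|s-s'|^{1/2}\qquad\text{for all }s,s'\in[0,1].
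\]
\end{Theo}

Our argument proves more at no extra cost.

\begin{Theo}\label{thm-smooth}
Let $u_0,u_1\in C^0_tL^2_x$ be weak solutions and let $\delta>0$. There is a $C^\infty$ path $\gamma:[0,1]\to C^0_tL^2_x$ of weak solutions, with $\gamma(0)=u_0$ and $\gamma(1)=u_1$, such that
\begin{equation}\label{main-est}
\|\partial_s^k\gamma(s)(t)\|_2\le C_k\big(\|u_1(t)-u_0(t)\|_2+\delta\big)\qquad\text{for all }k\ge1,\ s\in[0,1],\ t\in\R.
\end{equation}
The constant $C_k$ depends only on $k$ and $n$.
\end{Theo}

Theorem \ref{thm-holder} follows from the case $k=1$, because $u_1-u_0$ is bounded in $L^2$ on $[-T,T]$ and $|s-s'|\le|s-s'|^{1/2}$.

\begin{Rem}~
\begin{enumerate}
\item If $u_0,u_1\in L^\infty_tL^2_x$, then \eqref{main-est} shows that the path stays in this space and that $C_T$ can be taken independent of $T$.
\item One can even take $\delta=0$, so that common initial data are preserved along the path (Corollary \ref{cor-data}). This and Theorem \ref{thm-smooth} answer the first two open questions of \cite[Section 7]{Anjolras}.
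\item The difficulty in Theorem \ref{thm-holder} lies in the modulus of continuity. The rescaled solutions $s\,u(st,x)$ form a continuous path from $0$ to $u$, but its regularity in $s$ is limited by that of $u$ in $t$.
\end{enumerate}
\end{Rem}

The idea is as follows. A point $(1-\sigma)u_0+\sigma u_1$ of the segment solves \eqref{euler} up to the stress $\sigma(1-\sigma)(u_1-u_0)\otimes(u_1-u_0)$. Taking $\sigma=\sigma(s)$, this stress has the form $f(s)^2R(t,x)$. We cancel it by adding $f(s)w(t,x)$, where $w$ oscillates and is concentrated on a set of small measure. By concentration, the product of $w$ with the background flow is small in $L^1$. So $w$ need not be transported by that flow, and \emph{one field $w$ serves for all values of $s$}. The new error is a finite sum of small terms of the same form $f(s)^2R(t,x)$. We put these on a waiting list and cancel them one at a time.

\paragraph{Comparison with earlier works}
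Convex integration for \eqref{euler} is due to De Lellis and Sz\'ekelyhidi \cite{DLS09,DLS10}. The proof in \cite{Anjolras} extends their theory to constraints given by the gauge of a variable convex set. It computes the corresponding $\Lambda$-convex hulls, obtains strong continuity in time from uniform convexity, and builds the path by inserting midpoints at dyadic parameters. From that proof we keep only the starting point, which is to average the two solutions. We need no convex hull, mollification, compactness theorem or dyadic subdivision. In exchange, we get no pointwise control of the velocity. In particular we do not recover the auxiliary theorem on gauges in \cite{Anjolras}, nor the extension to other Lebesgue spaces mentioned there.

Our building blocks come from earlier work. Adding rank-one terms one after another, at increasing frequencies, goes back to Nash \cite{Nash}. Concentration as a way of making linear errors small was introduced by Buckmaster and Vicol \cite{BV} and by Modena and Sz\'ekelyhidi \cite{MS}. Our shears are a form of the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS}, concentrated as in \cite{MS,Luo,CL}. Localisation by a potential comes from \cite{DLS09}. The second-order potential used below for the velocity also appears in the work of Demmel and Wiedemann \cite{DW} on admissible solutions, where the scheme is likewise shortened by giving up pointwise control. To our knowledge, the treatment of the parameter $s$ in Section \ref{sec-paths} is new. No result of these papers is used in the proofs.

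\paragraph{Outline of the article}
Section \ref{sec-statement} states the proposition that cancels one stress. Section \ref{sec-shears} constructs the shears, and Section \ref{sec-proof} adds them up to prove the proposition. The path is built in Section \ref{sec-paths}, and Section \ref{sec-open} discusses what remains open.

\section{Notation and statement of the key proposition}\label{sec-statement}

We denote by $\mathcal S^n$ the space of symmetric $n\times n$ matrices, by $I_n$ the identity, and by $|\cdot|$ the Euclidean norm of a vector or a matrix. Thus $|a\otimes b|=|a||b|$. For $M\in\mathcal S^n$ we have $|\tr M|\le n|M|$, and $M+|M|I_n$ is positive semidefinite. The operator $\nabla$ acts on $x$ only, and $(\nabla\cdot M)_i=\sum_j\partial_jM_{ij}$.

\begin{Prop}\label{prop-key}
Let $R\in C^0_tL^1_x$ be $\mathcal S^n$-valued, let $V\in C^0_tL^2_x$ be scalar, and let $\varepsilon>0$. There exist a divergence-free field $w\in C^0_tL^2_x$ and $\mathcal S^n$-valued fields $A,B\in C^0_tL^1_x$ such that
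\begin{equation}\label{key-eq}
\partial_tw=\nabla\cdot A,\qquad \nabla\cdot(w\otimes w)=\nabla\cdot(R+B)+\nabla|R|,
\end{equation}
and, for every $t\in\R$,
\begin{gather}
\|A(t)\|_1+\|B(t)\|_1+\|V(t)w(t)\|_1\le\varepsilon,\label{key-small}\\
\|w(t)\|_2^2\le2n\big(\|R(t)\|_1+\varepsilon\big).\label{key-size}
\end{gather}
\end{Prop}

\section{Localized shear flows}\label{sec-shears}

All fields in this section are independent of time.

\subsection{Potentials}

Let $e,\xi\in\R^n$ be orthonormal, and let $D=e\,\partial_\xi-\xi\,\partial_e$. For scalar functions $g,h\in C_c^\infty(\R^n)$, set
\begin{equation}\label{potentials}
W=\partial_\xi Dg,\qquad S=Dg\otimes\xi+\xi\otimes Dg,\qquad N=(D_iD_jh)_{1\le i,j\le n}.
\end{equation}
The matrices $S$ and $N$ are symmetric, and $N$ is the classical Airy stress of $h$. Since $\nabla\cdot D=\partial_e\partial_\xi-\partial_\xi\partial_e=0$, and since $N$ consists of derivatives of $h$, we have
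\begin{equation}\label{identities}
\nabla\cdot W=0,\qquad \nabla\cdot S=W,\qquad \nabla\cdot N=0,\qquad \int_{\R^n}N\,dx=0.
\end{equation}

\subsection{Localisation and concentration}

\begin{Lem}\label{lem-shear}
Let $b\in C_c^\infty(\R^n)$, let $e$ be a unit vector, let $\mathcal K$ be a compact subset of $L^2(\R^n)$, and let $\eta>0$. There exist $W\in C_c^\infty(\R^n,\R^n)$ and $S,N,E\in C_c^\infty(\R^n,\mathcal S^n)$ satisfying \eqref{identities} and
\[
W\otimes W=b^2e\otimes e+N+E,\qquad \|S\|_1+\|E\|_1+\sup_{V\in\mathcal K}\|VW\|_1\le\eta.
\]
\end{Lem}

\begin{proof}
Choose $r>0$ with $r\|b\|_2<\eta/2$. Cover $\mathcal K$ by finitely many $L^2$ balls of radius $r$ whose centres are bounded functions, and let $L$ be a common bound for the centres. Then, for any field $W$,
\begin{equation}\label{cover}
\sup_{V\in\mathcal K}\|VW\|_1\le L\|W\|_1+r\|W\|_2.
\end{equation}
Next choose a smooth $1$-periodic function $\psi$ with
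\[
\int_0^1\psi=0,\qquad\int_0^1\psi^2=1,\qquad L\|b\|_1\int_0^1|\psi|<\eta/2.
\]
By the Cauchy--Schwarz inequality, the last condition holds as soon as $\psi$ is supported in a short enough part of each period. Since $\psi$ and $\psi^2-1$ have mean zero, there are smooth periodic functions $G,H$ with $G''=\psi$ and $H''=\psi^2-1$.

Take a unit vector $\xi\perp e$, which exists because $n\ge2$. For $\lambda\ge1$, define $W,S,N$ by \eqref{potentials} with
\[
g=\lambda^{-2}b(x)G(\lambda\xi\cdot x),\qquad h=\lambda^{-2}b(x)^2H(\lambda\xi\cdot x).
\]
These fields are supported in $\supp b$. When we differentiate $g$ or $h$ at most twice, every term is uniformly $O(\lambda^{-1})$, except the one in which two derivatives $\partial_\xi$ fall on $G$ or $H$. Writing $\psi_\lambda=\psi(\lambda\xi\cdot x)$, we get
\[
W=b\psi_\lambda e+O(\lambda^{-1}),\qquad S=O(\lambda^{-1}),\qquad N=b^2(\psi_\lambda^2-1)\,e\otimes e+O(\lambda^{-1}).
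\]
Hence $E:=W\otimes W-b^2e\otimes e-N$ is $O(\lambda^{-1})$, and $\|S\|_1+\|E\|_1\to0$ as $\lambda\to\infty$. Rapidly oscillating periodic functions converge weakly to their mean, so $\|W\|_1\to\|b\|_1\int_0^1|\psi|$ and $\|W\|_2\to\|b\|_2$. The right-hand side of \eqref{cover} therefore has a limit smaller than $\eta$, and any large $\lambda$ works.
\end{proof}

\section{Cancelling one stress}\label{sec-proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Set $P=R+|R|I_n$. This field belongs to $C^0_tL^1_x$ and is positive semidefinite.

\medskip\noindent\textbf{Step 1: Rank-one approximation.}
Finite sums of terms $b^2e\otimes e$, with $b\in C_c^\infty(\R^n)$ and $|e|=1$, are dense among positive semidefinite fields in $L^1(\R^n,\mathcal S^n)$. Indeed, approximate such a field by a simple function with positive semidefinite values and diagonalise each value. This gives a finite sum of terms $a^2e\otimes e$ with $a\in L^2$, and each $a$ is an $L^2$ limit of test functions.

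Take a locally finite family $\theta_i\in C_c^\infty(\R,[0,1])$ with $\sum_i\theta_i^2=1$, such that $P$ varies by at most $\varepsilon/4$ in $L^1$ on each $\supp\theta_i$. Pick $t_i\in\supp\theta_i$, and approximate $P(t_i)$ within $\varepsilon/4$ by a finite sum as above. Multiplying by $\theta_i^2$, summing over $i$ and relabelling, we obtain
\[
\widetilde P(t,x)=\sum_{j\ge1}\chi_j(t)^2b_j(x)^2e_j\otimes e_j,\qquad\|\widetilde P(t)-P(t)\|_1\le\varepsilon/2\quad\text{for all }t.
\]
The $\chi_j$ are the $\theta_i$, each repeated finitely many times. So the sums in this proof are all locally finite in time.

\medskip\noindent\textbf{Step 2: Superposition.}
For $j=1,2,\dots$ in turn, let $W_j,S_j,N_j,E_j$ be given by Lemma \ref{lem-shear} for $b_j$, $e_j$ and
\[
\mathcal K_j=\Big\{|V(t)|+2\sum_{i<j}|W_i|\ :\ t\in\supp\chi_j\Big\},\qquad\eta_j=\frac{2^{-j-1}\varepsilon}{1+\|\chi_j'\|_\infty}.
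\]
The set $\mathcal K_j$ is compact, as a continuous image of $\supp\chi_j$. Define
\[
w=\sum_j\chi_jW_j,\qquad A=\sum_j\chi_j'S_j,\qquad
B=\widetilde P-P+\sum_j\chi_j^2E_j+\sum_{i\ne j}\chi_i\chi_jW_i\otimes W_j.
\]
By \eqref{identities}, $\nabla\cdot w=0$ and $\partial_tw=\nabla\cdot A$. Expanding the square gives
\[
w\otimes w=P+B+\sum_j\chi_j^2N_j.
\]
The divergence of this identity completes \eqref{key-eq}. The choice of $\mathcal K_j$ controls both $Vw$ and the cross terms in $B$, so that
\[
\|A(t)\|_1+\|B(t)\|_1+\|V(t)w(t)\|_1\le\frac\varepsilon2+\sum_{j\ge1}(1+\|\chi_j'\|_\infty)\eta_j=\varepsilon.
\]
Finally, since $\int N_j=0$, we have $\|w(t)\|_2^2=\int\tr(P+B)(t)\,dx\le2n\|R(t)\|_1+n\varepsilon$.
\end{proof}

\section{Construction of smooth paths}\label{sec-paths}

\subsection{The coefficients}

Let $\mathcal F$ be the set of functions $f:[0,1]\to[0,1]$ such that $f^\alpha\in C^\infty([0,1])$ for every $\alpha>0$. It is closed under products and square roots. With $\phi(s)=\exp(-1/s)$ and $\phi(0)=0$, it contains
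\[
f_0(s)=\frac{\phi(1-s)}{\phi(s)+\phi(1-s)},\qquad f_1(s)=\frac{\phi(s)}{\phi(s)+\phi(1-s)}=1-f_0(s).
\]
Start a list with $f_0$, $f_1$ and $f_2=\sqrt{f_0f_1}$, and put $\ell_1=2$. At step $m=2,3,\dots$, append the $m+2$ functions
\begin{equation}\label{new-f}
\sqrt{f_m},\qquad f_m,\qquad\sqrt{f_if_m}\quad(0\le i<m),
\end{equation}
so that the last index becomes $\ell_m=\ell_{m-1}+m+2$. Since $\ell_{m-1}\ge m$, the function $f_m$ is available at step $m$. This defines a sequence $(f_j)_{j\ge0}$ in $\mathcal F$ which does not depend on any data. By induction, $f_j(0)=f_j(1)=0$ for all $j\ge2$.

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{thm-smooth}]
Let $p_0,p_1$ be pressures for $u_0,u_1$. Put $w_0=u_0$, $w_1=u_1$, $d=u_1-u_0$, and
\[
\delta_j=\frac{2^{-j}\delta}{1+\|f_j\|_{C^j}},\qquad\varepsilon_m=\frac12\min_{j\le\ell_m}\delta_j^2.
\]

\medskip\noindent\textbf{Step 1: Induction.}
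We construct divergence-free fields $w_j\in C^0_tL^2_x$ and $\mathcal S^n$-valued fields $R_j\in C^0_tL^1_x$, for $j\ge2$, all independent of $s$. We require that
\[
v_m=\sum_{j=0}^mf_j(s)w_j,\qquad\pi_m=f_0(s)p_0+f_1(s)p_1-\sum_{j=2}^mf_j(s)^2|R_j|
\]
satisfy, for every $m\ge1$ and $s\in[0,1]$,
\begin{equation}\label{reynolds}
\partial_tv_m+\nabla\cdot\Big(v_m\otimes v_m+\sum_{m<j\le\ell_m}f_j^2R_j\Big)+\nabla\pi_m=0.
\end{equation}
For $m=1$ this holds with $R_2=d\otimes d$, because
\[
f_0\,u_0\otimes u_0+f_1\,u_1\otimes u_1=v_1\otimes v_1+f_0f_1\,d\otimes d.
\]

Let $m\ge2$, and assume \eqref{reynolds} at rank $m-1$. Apply Proposition \ref{prop-key} with $R=R_m$, $V=\sum_{i<m}|w_i|$ and $\varepsilon=\varepsilon_m$, and call the resulting fields $w_m,A_m,B_m$. By \eqref{key-eq}, passing from $v_{m-1}$ to $v_m=v_{m-1}+f_mw_m$ increases $\partial_tv+\nabla\cdot(v\otimes v)$ by
\[
f_m^2\big(\nabla\cdot R_m+\nabla|R_m|\big)+\nabla\cdot\Big(f_mA_m+f_m^2B_m+\sum_{i<m}f_if_m(w_i\otimes w_m+w_m\otimes w_i)\Big).
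\]
The first term is compensated by removing $f_m^2R_m$ from the stress and by passing from $\pi_{m-1}$ to $\pi_m$. In the second term, the coefficients are the squares of the functions \eqref{new-f}. So \eqref{reynolds} holds at rank $m$ if we define the $R_j$ with $\ell_{m-1}<j\le\ell_m$ to be, in the same order,
\[
-A_m,\qquad-B_m,\qquad-(w_i\otimes w_m+w_m\otimes w_i)\quad(0\le i<m).
\]

\medskip\noindent\textbf{Step 2: Estimates.}
By \eqref{key-small}, each $R_j$ defined at step $m$ satisfies $\|R_j(t)\|_1\le2\varepsilon_m\le\delta_j^2$. Every $R_j$ with $j\ge3$ arises in this way. Moreover $\varepsilon_j\le\delta_j^2$, since $j\le\ell_j$. Hence \eqref{key-size} gives, for all $t$,
\begin{equation}\label{bounds}
\|w_2(t)\|_2^2\le2n\big(\|d(t)\|_2^2+\delta^2\big),\qquad
\|R_j(t)\|_1\le\delta_j^2,\quad\|w_j(t)\|_2\le2\sqrt n\,\delta_j\quad(j\ge3).
\end{equation}
Define
\[
\gamma(s)=\sum_{j\ge0}f_j(s)w_j=u_0+f_1(s)d+f_2(s)w_2+\sum_{j\ge3}f_j(s)w_j.
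\]
For $j\ge k$ we have $\|f_j\|_{C^k}\delta_j\le2^{-j}\delta$. Thus, for each $k$, the sum $\sum_j\|f_j\|_{C^k}\delta_j$ is at most $\delta$ times a constant depending only on $k$. By \eqref{bounds}, the series and all its $s$-derivatives converge in $L^2_x$, uniformly in $(s,t)$. So $\gamma$ is a smooth path in $C^0_tL^2_x$ and satisfies \eqref{main-est}. Since $f_1(0)=0$, $f_1(1)=1$, and the $f_j$ with $j\ge2$ vanish at both ends, we have $\gamma(0)=u_0$ and $\gamma(1)=u_1$.

\medskip\noindent\textbf{Step 3: Passage to the limit.}
Fix $s$ and let $m\to\infty$ in \eqref{reynolds}. We have $v_m\to\gamma(s)$ in $C^0_tL^2_x$, so $\gamma(s)$ is divergence-free and $v_m\otimes v_m\to\gamma(s)\otimes\gamma(s)$ in $C^0_tL^1_x$. By \eqref{bounds}, the series $\sum_jf_j^2|R_j|$ converges in $C^0_tL^1_x$. Therefore $\pi_m$ converges in the sense of distributions, and the stress $\sum_{m<j\le\ell_m}f_j^2R_j$ tends to $0$. Hence $\gamma(s)$ is a weak solution.
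\end{proof}

This completes the proof of Theorems \ref{thm-smooth} and \ref{thm-holder}.

\subsection{A complement: fixed initial data}

\begin{Cor}\label{cor-data}
Theorem \ref{thm-smooth} also holds with $\delta=0$, after doubling the constants $C_k$. For such a path, $\gamma(s)(t)=u_0(t)$ for all $s$ at every time $t$ where $u_0(t)=u_1(t)$.
\end{Cor}

\begin{proof}
Let $J$ be the open set of times where $d(t)\ne0$. Proposition \ref{prop-key} holds on $J$ with a positive continuous function $\varepsilon(t)$ in place of $\varepsilon$. To see this, take the partition of unity on $J$, and in each condition attached to a cutoff $\theta_i$ or $\chi_j$ use the minimum of $\varepsilon$ on its support.

Now run Step 1 above on $J$, with $\delta$ replaced by the function $\delta(t)=\|d(t)\|_2$. Then \eqref{bounds} holds at each $t\in J$. By \eqref{bounds} and \eqref{key-small}, the fields $w_m,A_m,B_m,R_m$ with $m\ge2$ remain continuous in time when extended by zero outside $J$.

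The only identity to check across $\partial J$ is $\partial_tw_m=\nabla\cdot A_m$, as the other identities of Proposition \ref{prop-key} hold at each fixed time. Given $\varphi\in C_c^\infty(\R^n,\R^n)$, let $y(t)=\int w_m\cdot\varphi\,dx$ and $z(t)=-\int A_m:\nabla\varphi\,dx$. These functions are continuous, vanish outside $J$, and satisfy $y'=z$ on $J$. Let $t_0\notin J$ and $t\in J$. The component of $J$ containing $t$ has an endpoint between $t_0$ and $t$. Integrating from that endpoint gives
\[
|y(t)|\le|t-t_0|\sup_{|\tau-t_0|\le|t-t_0|}|z(\tau)|=o(|t-t_0|).
\]
So $y'(t_0)=0=z(t_0)$, and the identity holds on all of $\R$. Steps 2 and 3 now apply, with convergence locally uniform in time, and give \eqref{main-est} with right-hand side $2C_k\|d(t)\|_2$.
\end{proof}

\section{Open questions and perspectives}\label{sec-open}

\begin{enumerate}
\item An obstruction to $C^1$ paths is proposed in \cite[Section 7]{Anjolras}. If a path starts at $0$ and is localised in time, then $\partial_s\gamma(0)$ is both localised in time and independent of time. This is contradictory only when $\partial_s\gamma(0)\ne0$, and the derivatives of our paths vanish at both ends. It would be interesting to know which solutions of the linearised equation at a given weak solution are tangent to a path of weak solutions.

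\item Concentration prevents our proof from controlling the path in $L^q_x$ for $q>2$. Can two bounded weak solutions be joined by a uniformly bounded family of weak solutions that is Lipschitz, or smooth, in $C^0_tL^2_x$?

\item Our construction does not preserve energy inequalities. It leaves open the question, raised in \cite{Anjolras}, of whether the solutions satisfying such an inequality can be joined by H\"older paths within that class.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Anjolras} P. Anjolras, Path-connectedness of incompressible Euler solutions, arXiv:2504.20737 (2025).

\bibitem{BV} T. Buckmaster and V. Vicol, Nonuniqueness of weak solutions to the Navier--Stokes equation, Ann. of Math. (2) {\bf 189} (2019), 101--144.

\bibitem{CL} A. Cheskidov and X. Luo, Sharp nonuniqueness for the Navier--Stokes equations, Invent. Math. {\bf 229} (2022), 987--1054.

\bibitem{DS} S. Daneri and L. Sz\'ekelyhidi Jr., Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations, Arch. Ration. Mech. Anal. {\bf 224} (2017), 471--514.

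\bibitem{DLS09} C. De Lellis and L. Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, Ann. of Math. (2) {\bf 170} (2009), 1417--1436.

\bibitem{DLS10} C. De Lellis and L. Sz\'ekelyhidi Jr., On admissibility criteria for weak solutions of the Euler equations, Arch. Ration. Mech. Anal. {\bf 195} (2010), 225--260.

\bibitem{DW} J. Demmel and E. Wiedemann, Global existence of admissible weak solutions for the incompressible Euler equations, arXiv:2612.15427 (2026).

\bibitem{Luo} X. Luo, Stationary solutions and nonuniqueness of weak solutions for the Navier--Stokes equations in high dimensions, Arch. Ration. Mech. Anal. {\bf 233} (2019), 701--747.

\bibitem{MS} S. Modena and L. Sz\'ekelyhidi Jr., Non-uniqueness for the transport equation with Sobolev vector fields, Ann. PDE {\bf 4} (2018), Paper No. 18.

\bibitem{Nash} J. Nash, $C^1$ isometric imbeddings, Ann. of Math. (2) {\bf 60} (1954), 383--396.

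\end{thebibliography}

\end{document}
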